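\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Sig}[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand{\Bor}{\mathbf{Bor}}
\newcommand{\baire}{{}^{\kappa}\kappa}
\newcommand{\seqs}{{}^{<\kappa}\kappa}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{\mathord{\upharpoonright}}

\title[Retagging and the Length of Generalized Borel Hierarchies]
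{Retagging and the Length of\\ Generalized Borel Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa=\kappa^{<\kappa}$ be regular and uncountable. We give a short proof of N.~Chapman's theorem that the length of the $\kappa$-Borel hierarchy can be prescribed, as a function of cardinality, on all ground model subspaces of $\baire$ of size ${>}\kappa$ at once. In place of an iteration of $\alpha$-forcing we use a single poset of partial functions ordered by inclusion. The upper bounds come from a density argument and the lower bounds from one retagging lemma in the style of Steel. Levels of cofinality ${<}\kappa$ need no special treatment.
\end{abstract}

\subjclass[2020]{Primary: 03E15; Secondary: 03E35, 54H05}
\keywords{Generalized descriptive set theory, Borel hierarchy, forcing, retagging}

\maketitle

\section{Introduction}

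The Borel hierarchy on the real line has length $\omega_1$, but on a subspace it may stop much earlier. Where it stops is largely independent of ZFC. This was shown by A.~Miller \cite{Mil79}, whose $\alpha$-forcing adds a generic $\Pii{\alpha}$ subset to a given space, or makes a given subset $\Pii{\alpha}$.

For a regular uncountable $\kappa=\kappa^{<\kappa}$, the corresponding invariant of a space $X\subseteq\baire$ is the length $\ord_\kappa(X)$ of its $\kappa$-Borel hierarchy. Agostini, Chapman, Motto Ros and Pitton \cite{ACMP25} showed that if $|X|>\kappa$, then $\ord_\kappa(X)$ can be forced to be any finite $n>1$. Building on \cite[Theorems~34 and~52]{Mil79}, Chapman then reached the infinite levels and handled all ground model spaces simultaneously.

\begin{theorem*}[{\cite[Theorem~7.6]{Cha26}}]
Suppose that $f$ maps the cardinals in the interval $(\kappa,2^\kappa]$ to ordinals in the interval $(1,\kappa^+]$, and that
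\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\lambda\le\lambda'$ implies $f(\lambda)\le f(\lambda')$;
\item\label{F2} at successor cardinals, the value of $f$ is a successor ordinal or $\kappa^+$;
\item\label{F3} $f(\lambda)=\sup_{\kappa<\lambda'<\lambda}f(\lambda')$ at limit cardinals $\lambda$.
\end{enumerate}
Then some ${<}\kappa$-closed, $\kappa^+$-c.c.\ poset forces that $\ord_\kappa(X)=f(|X|)$ for every ground model set $X\subseteq\baire$ of size ${>}\kappa$.
\end{theorem*}

The purpose of this article is to give a simpler proof of this theorem. Our model also has the property that whenever $f(|X|)<\kappa^+$, \emph{every} subset of $X$ is $\Sig{f(|X|)}$ in $X$. Chapman's theorems on a single space follow as special cases.

The proof in \cite{Cha26}, the only previous one we know of, has two sources of difficulty. The first is that at a level of cofinality ${<}\kappa$, a small condition can exhaust all possible witnesses for a point lying outside the generic set. This is prevented there by a criticality constraint, at the cost of working with two versions of the forcing and proving a special iteration theorem for the chain condition. The second is that Miller's rank functions have to be carried through an iteration in which the union of two compatible conditions need not be a condition.

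We avoid both by changing the forcing. A generic set of level $\sigma$ will be the top fibre of a generic function from the space to $\sigma+1$, whose values we call tags. A point lies outside the set simply because it has a smaller tag, so there is no supply of witnesses to exhaust. The only coding device is the rule that a condition which gives a point the top tag must contain a certain prescribed partial function. This rule is preserved under unions. It keeps the generic sets at the intended levels, and it also codes all subsets of the small spaces, so that no iteration or bookkeeping is needed.

Several ingredients are borrowed. Forcing with promises about individual points, and the final step of changing the promise about a point not seen by a given name (the ``switcheroo''), are due to Miller \cite{Mil79,Mil95}. Our lowest level is Silver's version of Solovay's almost disjoint coding; see \cite{JS70,Mil95}. Ordinal tags and the retagging argument come from Steel \cite{Ste78}. Steel's forcing has been used to bound Borel ranks from below by Stern \cite{Stn78}, by Miller \cite{Mil11}, and in \cite[Section~8]{Cha26}, which treats the separate topic of well-founded trees. Separating spaces by size goes back to \cite[Theorem~52]{Mil79}, and our use of an elementary submodel for this follows \cite[Section~6]{Cha26}. What we add is the poset of Section~\ref{sec:forcing} and the fact that it admits retagging. No result of these papers is used in the proof.

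Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:forcing} defines the forcing and proves the upper bounds, and Section~\ref{sec:retag} proves the lower bounds. In Section~\ref{sec:appl} we put them together.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $\kappa=\kappa^{<\kappa}$ is regular and uncountable.

\subsection{Topology}
Let $Z$ be the set $\baire$ of the ground model $V$. For $s\in\seqs$ put $[s]=\{x\in Z:s\subseteq x\}$. These $\kappa$-many clopen sets form a base for the topology of $Z$, both in $V$ and in any ${<}\kappa$-closed extension. Subsets of $Z$ carry the subspace topology.

\subsection{Borel sets}
For $X\subseteq Z$, let $\Bor(X)$ be the closure of the open subsets of $X$ under complements and unions of size ${\le}\kappa$. Let $\Sig{1}(X)$ consist of the open sets, and let $\Pii{\alpha}(X)$ consist of the complements of sets in $\Sig{\alpha}(X)$. For $\alpha>1$, the class $\Sig{\alpha}(X)$ consists of the unions of at most $\kappa$ sets from $\bigcup_{1\le\beta<\alpha}\Pii{\beta}(X)$.

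These classes increase with $\alpha$, we have $\Sig{\kappa^+}(X)=\Bor(X)$, and $\Sig{\alpha}(X)=\{B\cap X:B\in\Sig{\alpha}(Z)\}$. Padding with empty sets, for $1<\alpha<\kappa^+$ we can write any set in $\Sig{\alpha}(Z)$ as
\begin{equation}\label{eq:normal}
\bigcup_{1\le\beta<\alpha}\ \bigcup_{i<\kappa}B_{\beta,i}
\qquad\text{with } B_{\beta,i}\in\Pii{\beta}(Z).
\end{equation}
The \emph{order} $\ord_\kappa(X)$ is the least $\alpha\ge1$ with $\Sig{\alpha}(X)=\Bor(X)$.

\subsection{Forcing}
We write $q\le p$ when $q$ is stronger than $p$, and we omit checks on ground model objects. Besides the basic theory of forcing, we use the $\Delta$-system lemma \cite[Theorem~9.19]{Jec03}: since $\kappa^{<\kappa}=\kappa$, any family $\langle S_i:i<\kappa^+\rangle$ of sets of size ${<}\kappa$ has a subfamily of length $\kappa^+$ whose pairwise intersections are all equal.

\section{Forcing with tags}\label{sec:forcing}

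Fix a function $f$ satisfying \ref{F1}--\ref{F3}. For $1\le\sigma<\kappa^+$, call a ground model set $Y\subseteq Z$ \emph{$\sigma$-small} if $|Y|\le\kappa$ or $f(|Y|)\le\sigma+1$. By \ref{F1}, ground model subsets of $\sigma$-small sets are $\sigma$-small.

\begin{definition}
An \emph{assignment} over a set $S$ is a partial function of size ${<}\kappa$ from $S\times(Z\cup\seqs)$ to $\kappa^+$. Its values are called \emph{tags}. It \emph{mentions} $t\in S$ if some pair $(t,z)$ is in its domain.

A \emph{$\sigma$-requirement} over $S$ is a function $w$ from a subset of $Z$ to the assignments over $S$ such that at least one of the following holds:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $\dom w$ is $\sigma$-small;
\item\label{R2} the assignments $w(x)$, taken together, mention at most one element of $S$ and use only tags ${\le}\sigma$.
\end{enumerate}
\end{definition}

For $\xi<(2^\kappa)^+$, let $N_\xi$ be the set of triples $(\sigma,w,k)$ such that $1\le\sigma<\kappa^+$, $k<\kappa$, and $w$ is a $\sigma$-requirement over $\bigcup_{\zeta<\xi}N_\zeta$. Let $N$ be the union of the $N_\xi$. A requirement mentions at most $2^\kappa$ objects, so
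\[
N=\{(\sigma,w,k): 1\le\sigma<\kappa^+,\ w\text{ is a $\sigma$-requirement over }N,\ k<\kappa\}.
\]
This equation is all we need to know about $N$. From now on, assignments and requirements are over $N$. We call $t=(\sigma,w,k)\in N$ a \emph{node} of \emph{rank} $\rk(t)=\sigma$. The index $k$ only serves to provide $\kappa$ copies of each node.

\begin{definition}\label{def:P}
Let $\bP$ be the set of assignments $p$ such that for all $t=(\sigma,w,k)\in N$, $x\in Z$ and $s\in\seqs$:
\begin{enumerate}[label=(\alph*)]
\item\label{Pa} $p(t,x)\le\sigma$ and $p(t,s)=0$, whenever these are defined;
\item\label{Pb} if $(t,s),(t,x)\in\dom p$ and $s\subseteq x$, then $p(t,x)=0$;
\item\label{Pc} if $p(t,x)=\sigma$, then $x\in\dom w$ and $w(x)\subseteq p$.
\end{enumerate}
We let $q\le p$ if $q\supseteq p$.
\end{definition}

Thus each node of rank $\sigma$ tags the points of $Z$ with ordinals ${\le}\sigma$. An entry at $(t,s)$ promises that $t$ gives tag $0$ to all of $[s]$, and a point $x$ may receive the top tag only if $w(x)$ is part of the condition.

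\subsection{Regularity}
Clauses \ref{Pa} and \ref{Pc} pass to unions, and \ref{Pb} passes to subsets. This gives the following.

\begin{fact}\label{fact:union}
A union of fewer than $\kappa$ conditions is a condition if and only if it is a function satisfying \ref{Pb}. Two conditions are compatible if and only if their union is a condition.
\end{fact}

\begin{lemma}\label{lem:cc}
$\bP$ is ${<}\kappa$-closed and $\kappa^+$-c.c. In particular, it preserves cardinals.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:union}, the union of a chain of fewer than $\kappa$ conditions is a condition.

Given $\kappa^+$ conditions, we may assume that the sets of nodes and points occurring in their domains form a $\Delta$-system, with root $S$. Let $D=(S\cap N)\times((S\cap Z)\cup\seqs)$. Then $|D|\le\kappa$, and by \ref{Pa} each pair in $D$ has at most $\kappa$ possible tags. As $\kappa^{<\kappa}=\kappa$, two of our conditions $p,q$ have the same restriction to $D$. Since $\dom p\cap\dom q\subseteq D$, the union $p\cup q$ is a function. If both $p$ and $q$ mention $t$, then $t\in S$, so they contain the same pairs $(t,s)$ with $s\in\seqs$. Hence a failure of \ref{Pb} in $p\cup q$ would already occur in $p$ or in $q$. So $p$ and $q$ are compatible.
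\end{proof}

\subsection{The generic $\Pi$-sets}
Let $G$ be $\bP$-generic over $V$ and let $g=\bigcup G$. Since ranks are nonzero, we can always extend a condition by giving tag $0$ to a new pair $(t,x)\in N\times Z$. So $g$ is defined on all of $N\times Z$. For $t\in N$ put
\[
F_t=\{x\in Z: g(t,x)=\rk(t)\}.
\]

\begin{lemma}\label{lem:code}
For every $\sigma$-requirement $w\in V$,
\[
\bigcup_{k<\kappa}F_{(\sigma,w,k)}=\{x\in\dom w: w(x)\subseteq p\text{ for some }p\in G\}.
\]
\end{lemma}

\begin{proof}
The inclusion from left to right is \ref{Pc}. Conversely, suppose that $w(x)\subseteq p\in G$. Given $q\le p$, choose $k$ such that $q$ does not mention $t=(\sigma,w,k)$. Then $q\cup\{(t,x)\mapsto\sigma\}$ is a condition forcing $x\in F_t$. By density, $x$ belongs to the left-hand side.
\end{proof}

\begin{lemma}\label{lem:pi}
In $V[G]$ we have $F_t\in\Pii{\rk(t)}(Z)$ for every node $t$.
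\end{lemma}

\begin{proof}
First, $U=\{x\in Z:g(t,x)=0\}$ is open. Indeed, suppose $p(t,x)=0$. Fewer than $\kappa$ points $y$ have $p(t,y)>0$, so some $s\in\seqs$ is an initial segment of $x$ but of none of these $y$. Then $p\cup\{(t,s)\mapsto0\}$ is a condition forcing $x\in[s]\subseteq U$.

Now argue by induction on $\rk(t)$. For $1\le\sigma<\rk(t)$, define $w_\sigma$ on $Z$ by $w_\sigma(x)=\{(t,x)\mapsto\sigma\}$. This is a $\sigma$-requirement by \ref{R2}, and Lemma~\ref{lem:code} shows that $\bigcup_{k<\kappa}F_{(\sigma,w_\sigma,k)}=\{x\in Z:g(t,x)=\sigma\}$. Therefore
\[
Z\setminus F_t=U\cup\bigcup_{1\le\sigma<\rk(t)}\ \bigcup_{k<\kappa}F_{(\sigma,w_\sigma,k)},
\]
which is in $\Sig{\rk(t)}(Z)$ by the inductive hypothesis.
\end{proof}

The same coding, applied with \ref{R1} in place of \ref{R2}, gives the upper bounds.

\begin{theorem}\label{th:upper}
Let $Y\in V$ be $\sigma$-small. In $V[G]$, every subset of $Y$ is a union of at most $\kappa$ sets from $\Pii{\sigma}(Z)$.
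\end{theorem}

\begin{proof}
Let $\dot A$ be a name for $A\subseteq Y$. Working in $V$, choose for each $x\in Y$ a maximal antichain among the conditions forcing $x\in\dot A$. By Lemma~\ref{lem:cc} we can list it as $\{w_i(x):i<\theta_x\}$ with $\theta_x\le\kappa$. For $i<\kappa$, the function $w_i$ has domain $\{x\in Y:i<\theta_x\}$, so it is a $\sigma$-requirement by \ref{R1}. Now $x\in A$ if and only if $w_i(x)\in G$ for some $i$. By Lemma~\ref{lem:code}, this says that $A=\bigcup_{i,k<\kappa}F_{(\sigma,w_i,k)}$, and Lemma~\ref{lem:pi} applies.
\end{proof}

\section{Retagging}\label{sec:retag}

In this section we fix a cardinal $\mu$ with $\kappa\le\mu<2^\kappa$ and an ordinal $\alpha$ with $1<\alpha<f(\mu^+)$. Let $\chi$ be a sufficiently large regular cardinal. Let $M$ be any elementary submodel of $H(\chi)$ such that $|M|=\mu$, $\mu\subseteq M$ and $\kappa,\alpha,\bP\in M$.

Every element of $M$ of size ${\le}\mu$ is a subset of $M$. This applies to $\seqs$, to $\alpha$, and to all assignments and antichains in $M$. Moreover,
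\begin{equation}\label{eq:small}
\text{if $(\sigma,w,k)\in N\cap M$, $\sigma<\alpha$ and $\dom w$ is $\sigma$-small, then $\dom w\subseteq M$.}
\end{equation}
Indeed, $\sigma+1\le\alpha<f(\mu^+)$, so by \ref{F1} a $\sigma$-small set has size at most $\mu$.

\begin{definition}
For an assignment $p$ and $1\le\beta\le\alpha$, let $\pi_\beta(p)$ be the assignment with domain $\{(t,z)\in\dom p:t\in M\}$ given by
\[
\pi_\beta(p)(t,z)=
\begin{cases}
p(t,z)&\text{if }z\in M,\\
\min(p(t,z),\beta)&\text{if }z\notin M.
\end{cases}
\]
Write $p\sim_\beta q$ if $\pi_\beta(p)=\pi_\beta(q)$.
\end{definition}

The map $\pi_\beta$ preserves inclusion and fixes the assignments in $M$, and $\pi_\gamma\circ\pi_\beta=\pi_\gamma$ for $\gamma\le\beta$. Since $\beta\ge1$, it never turns a positive tag into $0$.

\begin{lemma}[Retagging]\label{lem:retag}
Let $1\le\gamma<\beta\le\alpha$. If $p,q,p'$ are conditions with $p\sim_\beta q$ and $p'\le p$, then there is a condition $q'\le q$ with $q'\sim_\gamma p'$. Moreover, $\pi_\gamma(p')$ is a condition for every $p'\in\bP$.
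\end{lemma}

\begin{proof}
Let $e=\pi_\gamma(p')$ and
\[
q'=q\cup e\res(\dom e\setminus\dom q).
\]
Since $\pi_\gamma(q)=\pi_\gamma(p)\subseteq e$ and $\pi_\gamma(e)=e$, we have $\pi_\gamma(q')=e$, that is, $q'\sim_\gamma p'$. It remains to show that $q'$ is a condition. The last assertion of the lemma is then the case $p=q=\emptyset$.

Clause \ref{Pa} is clear. At a node outside $M$, the assignment $q'$ agrees with $q$. At a node in $M$, it has the same domain and the same zeros as $p'$. So \ref{Pb} holds.

For \ref{Pc}, suppose that $t=(\sigma,w,k)$ and $q'(t,x)=\sigma$. If $(t,x)\in\dom q$, we are done because $q$ is a condition. Otherwise $t\in M$ and $\sigma=e(t,x)\le p'(t,x)\le\sigma$. Hence $x\in\dom w$ and $w(x)\subseteq p'$. Let $(u,z)\mapsto\tau$ be an entry of $w(x)$; we must show that $q'(u,z)=\tau$. We claim that
\begin{equation}\label{eq:visible}
u\in M,\quad\text{and}\quad z\in M\text{ or }\tau\le\gamma.
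\end{equation}
If $x\in M$, then $w(x)\in M$, so $u,z\in M$. If $x\notin M$, then $\sigma=e(t,x)\le\gamma<\alpha$. By \eqref{eq:small}, the set $\dom w$ is not $\sigma$-small, so $w$ satisfies \ref{R2}. Then $\tau\le\sigma\le\gamma$, and $u\in M$ because $u$ is the only node mentioned by $w\in M$. This proves \eqref{eq:visible}.

If $(u,z)\notin\dom q$, then \eqref{eq:visible} gives $q'(u,z)=e(u,z)=\tau$. If $(u,z)\in\dom q$, then $(u,z)\in\dom p$, as $u\in M$ and $p\sim_\beta q$. So $p(u,z)=p'(u,z)=\tau$. Since $z\in M$ or $\tau<\beta$, the relation $p\sim_\beta q$ gives $q(u,z)=\tau$.
\end{proof}

\begin{lemma}\label{lem:same}
Let $1\le\beta<\alpha$, and let $\dot B\in M$ be a name with $\forces\dot B\in\Pii{\beta}(Z)$. If $p\sim_\beta q$ are conditions and $y\in Z$, then
\[
p\forces y\in\dot B\iff q\forces y\in\dot B.
\]
\end{lemma}

\begin{proof}
We use induction on $\beta$. Let $\beta=1$. For each $s\in\seqs$, choose in $M$ a maximal antichain $A_s$ among the conditions forcing $[s]\cap\dot B=\emptyset$. Then $A_s\subseteq M$. As $\dot B$ names a closed set, $p\forces y\in\dot B$ if and only if $p$ is incompatible with every $a\in\bigcup_{s\subseteq y}A_s$. By Fact~\ref{fact:union}, $p$ is incompatible with $a$ exactly when they disagree at a pair in $\dom a$, or $p\cup a$ violates \ref{Pb} at a node mentioned by $a$. For $a\in M$, both alternatives depend only on $\pi_1(p)$. This proves the case $\beta=1$.

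Let $\beta>1$. By \eqref{eq:normal} and elementarity, there are names $\dot B_{\gamma,i}\in M$, for $1\le\gamma<\beta$ and $i<\kappa$, such that
\[
\forces\dot B_{\gamma,i}\in\Pii{\gamma}(Z)
\qquad\text{and}\qquad
\forces Z\setminus\dot B=\bigcup_{\gamma,i}\dot B_{\gamma,i}.
\]
If $p$ does not force $y\in\dot B$, then some $p'\le p$ forces $y\in\dot B_{\gamma,i}$ for some $\gamma,i$. Lemma~\ref{lem:retag} gives $q'\le q$ with $q'\sim_\gamma p'$. By induction $q'\forces y\in\dot B_{\gamma,i}$, so $q$ does not force $y\in\dot B$. The converse is symmetric.
\end{proof}

\subsection{Preserving the generic $\Pi$-sets}
We can now carry out Miller's switch, by lowering a tag.

\begin{theorem}\label{th:lower}
Let $\kappa\le\mu<2^\kappa$ and $1<\alpha<f(\mu^+)$. If $X\subseteq Z$ is in $V$ and $|X|>\mu$, then $\forces\ord_\kappa(X)>\alpha$.
\end{theorem}

\begin{proof}
Suppose that $p_0$ forces $\Bor(X)=\Sig{\alpha}(X)$. The function $w$ on $Z$ with constant value $\emptyset$ is an $\alpha$-requirement by \ref{R2}. Choose $k$ such that $p_0$ does not mention $t=(\alpha,w,k)$. By Lemma~\ref{lem:pi} and \eqref{eq:normal}, there are names $\dot B_{\beta,i}$, for $1\le\beta<\alpha$ and $i<\kappa$, such that $\forces\dot B_{\beta,i}\in\Pii{\beta}(Z)$ and
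\begin{equation}\label{eq:rep}
p_0\forces \dot F_t\cap X=\bigcup_{\beta,i}\dot B_{\beta,i}\cap X.
\end{equation}
Take $M$ as above containing $p_0$, $t$ and all these names, and pick $y\in X\setminus M$.

The assignment $p_0\cup\{(t,y)\mapsto\alpha\}$ is a condition forcing $y\in\dot F_t$. So it has an extension $p$ forcing $y\in\dot B_{\beta,i}$ for some $\beta,i$. Let $q=\pi_\beta(p)$, which is a condition by Lemma~\ref{lem:retag}. We have $q\le p_0$ because $p_0\in M$, and $q\sim_\beta p$. By Lemma~\ref{lem:same}, $q\forces y\in\dot B_{\beta,i}$, and hence $q\forces y\in\dot F_t$ by \eqref{eq:rep}. But $q(t,y)=\beta<\alpha$, a contradiction.
\end{proof}

\section{Applications}\label{sec:appl}

Together with Lemma~\ref{lem:cc}, the next result proves the theorem stated in the introduction.

\begin{theorem}\label{th:main}
Let $f$ satisfy \ref{F1}--\ref{F3}, and let $G$ be generic for the associated poset $\bP$. For every $X\subseteq Z$ in $V$ with $|X|>\kappa$,
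\[
V[G]\models\ord_\kappa(X)=f(|X|).
\]
If $f(|X|)<\kappa^+$, then in $V[G]$ every subset of $X$ is in $\Sig{f(|X|)}(X)$.
\end{theorem}

\begin{proof}
Write $\lambda=|X|$ and $\delta=f(\lambda)$.

We first show that $\ord_\kappa(X)\ge\delta$. Since $X$ has more than $\kappa$ points and a base of size at most $\kappa$, some singleton is not open, so $\ord_\kappa(X)>1$. Let $1<\alpha<\delta$. There is a cardinal $\mu$ with $\kappa\le\mu<\lambda$ and $\alpha<f(\mu^+)$: take the predecessor of $\lambda$ if there is one, and use \ref{F3} and \ref{F1} otherwise. Theorem~\ref{th:lower} gives $\ord_\kappa(X)>\alpha$.

We turn to the upper bound, which is trivial if $\delta=\kappa^+$. If $\delta=\sigma+1$, then $X$ is $\sigma$-small, so all its subsets are in $\Sig{\delta}(X)$ by Theorem~\ref{th:upper}.

Finally, let $\delta<\kappa^+$ be a limit ordinal. By \ref{F2}, $\lambda$ is a limit cardinal, and $f(\lambda')\le f(\lambda'^+)<\delta$ for all cardinals $\kappa<\lambda'<\lambda$. By \ref{F3}, for each $\sigma<\delta$ there is a cardinal $\lambda_\sigma<\lambda$ with $f(\lambda_\sigma)>\sigma$. These cardinals are unbounded in $\lambda$, since a bound $\lambda'<\lambda$ would have $f(\lambda')\ge\delta$. So $\cf(\lambda)\le\kappa$, and in $V$ we can write $X$ as a union of at most $\kappa$ sets of size ${<}\lambda$. Each of them is $\sigma$-small for some $\sigma<\delta$. Applying Theorem~\ref{th:upper} to each piece, we see that every subset of $X$ is in $\Sig{\delta}(X)$.
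\end{proof}

We recover \cite[Theorems~7.1 and~7.2]{Cha26} by choosing $f$ suitably.

\begin{corollary}
Let $X\subseteq\baire$ have size ${>}\kappa$, and let $1<\delta\le\kappa^+$. Suppose that
\begin{enumerate}
\item $\delta$ is a successor ordinal or $\delta=\kappa^+$, or
\item $\delta<\kappa^+$ is a limit ordinal and $|X|$ is a limit cardinal of cofinality $\cf(\delta)$.
\end{enumerate}
Then some ${<}\kappa$-closed, $\kappa^+$-c.c.\ poset forces $\ord_\kappa(X)=\delta$.
\end{corollary}

\begin{proof}
In the first case, let $f$ be constant with value $\delta$. In the second, fix strictly increasing sequences $\langle\lambda_i:i<\cf(\delta)\rangle$ of cardinals cofinal in $|X|$ and $\langle\delta_i:i<\cf(\delta)\rangle$ of nonzero ordinals cofinal in $\delta$. For a successor cardinal $\lambda$ with $\kappa<\lambda<|X|$, let $f(\lambda)=\delta_i+1$, where $i$ is least with $\lambda\le\lambda_i$. Let $f$ take the value $\kappa^+$ at successor cardinals above $|X|$, and define it at limit cardinals by \ref{F3}. Then \ref{F1}--\ref{F3} hold and $f(|X|)=\delta$, so Theorem~\ref{th:main} applies.
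\end{proof}

\begin{remark}
The uncountability of $\kappa$ was never used, so the same proof applies to the classical Borel hierarchy, with a c.c.c.\ poset of finite conditions.
\end{remark}

\end{document}
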